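# A short proof of Shah's criterion for horizontal norm relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah proved that pushforward classes satisfy the horizontal norm relations of an Euler system whenever certain local classes, obtained from twisted restrictions of the Hecke polynomials, are traces. We deduce this from one identity, proved by counting orbits on a coset space in two ways. The argument treats all places at once and works over any commutative ring. We also give short proofs of Shah's existence criterion for zeta elements and of his congruence criteria for cycles and Eisenstein classes.

## 1. Introduction

### Previous results

The main theorem of [S] is Theorem A, stated in the body of that paper as Theorem 3.4.2. It turns local trace conditions on a group $H$ into a full system of norm relations on a larger group $G$, and is applied to $\mathrm{GSp}_6$ in [S2]. Theorems B and C of [S] make the conditions explicit for cycles and Eisenstein classes. Theorem D identifies them, up to torsion, with the existence of "zeta elements". The axiomatic setting goes back to Loeffler [L] and Graham–Shah [GS], and the notion of integral test vector to Loeffler–Skinner–Zerbes [LSZ].

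The proof in [S] has three stages.

1. It characterizes zeta elements (Theorem 3.2.3), using optimal presentations and computations in coinvariants.
2. It proves the norm relation at one place (Theorem 3.3.1), using stage 1 and a calculus of mixed Hecke correspondences (Lemmas 2.5.5–2.5.7).
3. It glues these relations. A commutation lemma for Hecke operators (Lemma 2.4.5) reduces the problem to adding one place. For each summand of the old class, it then builds two auxiliary functors, a Mackey pushforward between them and a new zeta element, and applies stage 2.

Shah notes that a more direct proof is conceivable, and that stage 2 can be run without zeta elements or torsion-freeness (Remark 3.3.3). This gives the shortest earlier route that I know. It still needs stage 2, the commutation lemma, the auxiliary functors and the Mackey property of the auxiliary pushforwards.

Lai–Skinner [LS], Groutides [Gr] and Cai–Fan–Lai [CFL] handle integrality for particular cycles and Eisenstein classes by working with functions on spaces such as $H\backslash G$. In [CFL] the local conditions are verified for many spherical varieties. These works concern specific source classes rather than the axiomatic theorem.

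### What is new

**The main theorem (§3).** Lemma 2 computes an arbitrary Hecke operator on an arbitrarily *translated* pushforward class. One application of it gives the norm relation between any two levels. Thus the separate gluing stage disappears, along with the commutation lemma and the auxiliary functors.

Several standing hypotheses of [S] disappear too. The source and target functors need not be Mackey or cohomological, the groups need not be unimodular, the subgroups $L_v\subset K_v$ need not be normal, and the coefficient ring is arbitrary.

**Zeta elements (§4).** Theorem D follows by applying one $H$-invariant integral. This also gives the main theorem in the form of Theorem 3.4.2, whose hypothesis is the existence of zeta elements.

**Congruences (§5).** The trace criterion behind Theorem C follows from the fact that a trace equation which holds at a point holds near that point. This replaces the theory of smooth neighbourhoods and the induction on depth in [S, §3.5].

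The classes constructed here are Shah's, and the untranslated case of Lemma 2 is in substance his computation in stage 2. Viewing Mackey formulas as orbit decompositions is due to Dress [D]. The integral in §4 is a vector-valued form of the standard integration over $H$, used for this purpose in [LS, §2.2]; see also [Gr, CFL]. No result from these papers is used in the proofs. The auxiliary Theorem E of [S], on Tits systems, is independent of the main theorem and is not treated.

## 2. Definitions and statement

Let $R$ be a commutative ring. The following definitions spell out [S, Definitions 2.1.2, 2.4.1 and 2.5.1].

### Functors

Each locally profinite group $G$ comes with a nonempty family of compact open subgroups, called *levels*, closed under conjugation and finite intersections. An *RIC functor* $M$ assigns an $R$-module $M(J)$ to each level $J$, together with linear maps:

- restrictions $M(J)\to M(J_0)$, written $m\mapsto m|_{J_0}$, for $J_0\subset J$;
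- traces $\operatorname{tr}^J:M(J_0)\to M(J)$, for $J_0\subset J$;
- translations $M(J)\to M(gJg^{-1})$, written $m\mapsto gm$, for $g\in G$.

Restrictions and traces are transitive, and are the identity when $J_0=J$. Translations compose as a left action and commute with restrictions and traces. The group $J$ acts trivially on $M(J)$. No relation between restrictions and traces is assumed.

For levels $A,B$, let $C(A\backslash G/B)$ be the module of compactly supported functions $G\to R$ that are left $A$-invariant and right $B$-invariant. Such a function $f$ defines the covariant Hecke operator $f_*:M(A)\to M(B)$ by

$$
f_*m=\sum_{\sigma\in A\backslash G/B} f(\sigma)\,\operatorname{tr}^B\!\big(\sigma^{-1}(m|_{A\cap\sigma B\sigma^{-1}})\big). \tag{1}
$$

The terms do not depend on the representatives.

### Pushforwards

Let $H\subset G$ be a closed subgroup such that $H\cap J$ is a level of $H$ for every level $J$ of $G$. Let $N$ and $M$ be RIC functors on $H$ and $G$. A *Mackey pushforward* is a family of linear maps $\iota_J:N(W)\to M(J)$, for levels $W\subset J$, such that for $x\in N(W)$:

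- **(P1)** $\iota_{hJh^{-1}}(hx)=h\,\iota_J(x)$ for $h\in H$;
- **(P2)** $\operatorname{tr}^{J'}\iota_J(x)=\iota_{J'}(\operatorname{tr}^{W'}x)$ for $J\subset J'$ and $W\subset W'\subset J'$;
- **(P3)** $\displaystyle \iota_J(x)|_{J_0}=\sum_{\gamma\in W\backslash J/J_0}\gamma^{-1}\iota_{\gamma J_0\gamma^{-1}}\big(x|_{W\cap\gamma J_0\gamma^{-1}}\big)$ for $J_0\subset J$.

### The global setting

Let $H_v\subset G_v$, for $v\in I$, be closed inclusions of locally profinite groups. Let $K_v\subset G_v$ be compact open subgroups, and put $U_v=H_v\cap K_v$. Let $H\subset G$ be the corresponding restricted products, and put $K=\prod K_v$ and $U=\prod U_v$.

Fix a subset $S\subset I$. For each $v\in S$, fix an open subgroup $L_v\subset K_v$ and a function $\mathfrak H_v\in C(K_v\backslash G_v/K_v)$. Let $\Gamma_v$ be a set of representatives for the finitely many double cosets $H_vgK_v$ that meet the support of $\mathfrak H_v$. For $g\in G_v$ put

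$$
H_{v,g}=H_v\cap gK_vg^{-1},\qquad V_{v,g}=H_v\cap gL_vg^{-1},\qquad \mathfrak h_{v,g}(h)=\mathfrak H_v(hg).
$$

The *twisted restriction* $\mathfrak h_{v,g}$ lies in $C(U_v\backslash H_v/H_{v,g})$.

For finite $\nu\subset S$, assume that $K[\nu]=\prod_{v\in\nu}L_v\times\prod_{v\notin\nu}K_v$ is a level of $G$. For finite $\lambda\subset S\setminus\nu$, let $\mathfrak H_{\lambda,*}$ be the Hecke operator at level $K[\nu]$ of the function

$$
\prod_{v\in\lambda}\mathfrak H_v\cdot\prod_{v\notin\lambda}\mathbf 1_{K[\nu]_v}. \tag{2}
$$

Let $\iota:N\to M$ be a Mackey pushforward. The source class $x_U\in N(U)$ is assumed to factor, in the following sense.

- Each $H_v$ has an RIC functor $N_v$, with a class $x_v\in N_v(U_v)$. For $v\in S$, the groups $H_{v,g}$ and $V_{v,g}$ are levels of $H_v$.
- Each product $W=\prod W_v$ of levels, with $W_v=U_v$ for almost all $v$, is a level of $H$.
- There are linear maps $\varphi:\bigotimes'_vN_v(W_v)\to N(W)$, the tensor product being restricted with respect to the $x_v$. They commute with restrictions, traces and translations, which act on tensors factor by factor.
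- $x_U=\varphi(\bigotimes_v x_v)$.

**Theorem 1.** *Suppose that for every $v\in S$ and $g\in\Gamma_v$ there is $z_{v,g}\in N_v(V_{v,g})$ with*

$$
\mathfrak h_{v,g,*}\,x_v=\operatorname{tr}^{H_{v,g}}z_{v,g}. \tag{T}
$$

*Then there are classes $y_\nu\in M(K[\nu])$, for all finite $\nu\subset S$, such that $y_\varnothing=\iota_K(x_U)$ and*

$$
\mathfrak H_{\mu\setminus\nu,*}\,y_\nu=\operatorname{tr}^{K[\nu]}y_\mu\qquad\text{whenever }\nu\subset\mu.
$$

Theorem A of [S] is the case $R=\mathbb Z_p$, $S=I$, $\varphi=\mathrm{id}$. The relations are exact equalities, even when $M$ has torsion.

## 3. Proof of Theorem 1

For a level $J$ of $G$ and a subgroup $W\subset H$, write $W(aJ)=W\cap aJa^{-1}$ for the stabilizer of the coset $aJ$ in $W$. If $x\in N(W)$ and $W$ fixes $aJ$, put

$$
\langle aJ,x\rangle=a^{-1}\iota_{aJa^{-1}}(x)\in M(J).
$$

This is linear in $x$. It depends on $a$ only through $aJ$, because $J$ acts trivially on $M(J)$. Apply (P1)–(P3) at level $aJa^{-1}$, writing $s=\gamma a$ in (P3). They become

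$$
\begin{aligned}
\langle haJ,hx\rangle&=\langle aJ,x\rangle &&(h\in H), &&\text{(S1)}\\
\operatorname{tr}^{J'}\langle aJ,x\rangle&=\langle aJ',\operatorname{tr}^{W'}x\rangle &&(J\subset J',\ W\subset W'\subset H(aJ')), &&\text{(S2)}\\
\langle aJ,x\rangle|_{J_0}&=\sum_{s\in W\backslash aJ/J_0}\langle sJ_0,x|_{W(sJ_0)}\rangle &&(J_0\subset J). &&\text{(S3)}
\end{aligned}
$$

**Lemma 2.** *Let $x\in N(W)$, where $W$ fixes $aJ$, and let $f\in C(J\backslash G/J)$. For $c\in G$, define $f_c\in C(W\backslash H/H(cJ))$ by $f_c(h)=f(a^{-1}hc)$. Then*

$$
f_*\langle aJ,x\rangle=\sum_{c\in H\backslash G/J}\langle cJ,\,f_{c,*}x\rangle .
$$

*Proof.* We show that both sides equal the finite sum

$$
\sum_{t\in W\backslash G/J}f(a^{-1}t)\,\langle tJ,x|_{W(tJ)}\rangle . \tag{3}
$$

Its terms do not depend on the representatives, by (S1).

*Left side.* By linearity, take $f=\mathbf 1_{J\sigma J}$, and put $J_0=J\cap\sigma J\sigma^{-1}$. By definition, translation by $\sigma^{-1}$ sends $\langle sJ_0,\cdot\rangle$ to $\langle s\sigma(\sigma^{-1}J_0\sigma),\cdot\rangle$. So (1), (S3) and (S2) give

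$$
f_*\langle aJ,x\rangle=\sum_{s\in W\backslash aJ/J_0}\langle s\sigma J,x|_{W(sJ_0)}\rangle .
$$

The map $sJ_0\mapsto s\sigma J$ is a $W$-equivariant bijection from $aJ/J_0$ to $aJ\sigma J/J$. It therefore preserves orbits and stabilizers, and the sum is (3).

*Right side.* Group the terms of (3) by $H$-orbits. The $W$-orbits in $HcJ/J$ are represented by $t=hc$, with $h\in W\backslash H/H(cJ)$. For such $t$ we have $W(tJ)=W\cap hH(cJ)h^{-1}$. By (S1) and (S2), the corresponding term of (3) is

$$
f_c(h)\,\Big\langle cJ,\ \operatorname{tr}^{H(cJ)}\big(h^{-1}(x|_{W\cap hH(cJ)h^{-1}})\big)\Big\rangle .
$$

By (1), the sum over $h$ is $\langle cJ,f_{c,*}x\rangle$. ∎

*Proof of Theorem 1.* Regard $\Gamma_\nu=\prod_{v\in\nu}\Gamma_v$ as a subset of $G$, with components $1$ outside $\nu$. For $a\in\Gamma_\nu$ put

$$
z_{\nu,a}=\varphi\Big(\bigotimes_{v\in\nu}z_{v,a_v}\otimes\bigotimes_{v\notin\nu}x_v\Big)\in N\big(H(aK[\nu])\big),
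$$

and define

$$
y_\nu=\sum_{a\in\Gamma_\nu}\langle aK[\nu],z_{\nu,a}\rangle .
$$

Then $y_\varnothing=\iota_K(x_U)$.

Let $\nu\subset\mu$. Put $\lambda=\mu\setminus\nu$ and $J=K[\nu]$, and let $f$ be the function (2). Fix $a\in\Gamma_\nu$ and apply Lemma 2 with $W=H(aJ)$.

The function $f_c$ vanishes unless $HcJ$ meets $\prod_{v\in\lambda}\operatorname{supp}\mathfrak H_v\times\prod_{v\notin\lambda}a_vJ_v$. The double cosets meeting this set are represented, once each, by $c=ab$ with $b\in\Gamma_\lambda$. For these,

$$
f_{ab}(h)=f(a^{-1}hab)=\prod_{v\in\lambda}\mathfrak h_{v,b_v}(h_v)\cdot\prod_{v\notin\lambda}\mathbf 1_{W_v}(h_v).
$$

The levels $W$ and $H(abJ)$ agree outside $\lambda$, and the double cosets and operations in (1) are computed factor by factor. Hence $f_{ab,*}$ acts on a tensor by $\mathfrak h_{v,b_v,*}$ at each $v\in\lambda$, and by the identity elsewhere. Condition (T) now gives

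$$
f_{ab,*}\,z_{\nu,a}=\operatorname{tr}^{H(abJ)}z_{\mu,ab}.
$$

Summing over $a$, and using Lemma 2 and then (S2), we obtain

$$
\mathfrak H_{\lambda,*}\,y_\nu
=\sum_{a,b}\big\langle abJ,\operatorname{tr}^{H(abJ)}z_{\mu,ab}\big\rangle
=\sum_{a,b}\operatorname{tr}^{J}\big\langle abK[\mu],z_{\mu,ab}\big\rangle
=\operatorname{tr}^{J}y_\mu .\qquad ∎
$$

## 4. The formulation with zeta elements

Fix one place and drop the index $v$. In this section we make the assumptions under which [S, §3.1] defines zeta elements. The ring $R$ is a domain inside a field $\Phi$ of characteristic zero, $H$ is unimodular, and $L$ is normal in $K$. The functor $N$ is cohomological and Mackey: for levels $A,A'\subset B$, and classes $u\in N(B)$ and $z\in N(A)$,

$$
\operatorname{tr}^B(u|_A)=[B:A]\,u,\qquad
(\operatorname{tr}^Bz)|_{A'}=\sum_{k\in A'\backslash B/A}\operatorname{tr}^{A'}\big((kz)|_{A'\cap kAk^{-1}}\big).
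$$

Let $\widehat N=\varinjlim_A N(A)\otimes_R\Phi$, the limit being taken along restrictions. It is a smooth representation of $H$. Write $j:N(A)\to\widehat N$ for the natural maps.

The first axiom shows that $\ker j$ is the $R$-torsion submodule. The second, with $A'=\bigcap_{k\in B}kAk^{-1}$, gives $j(\operatorname{tr}^Bz)=\sum_{k\in B/A}k\,jz$. Normalize the $\mathbb Q$-valued Haar measure on $H$ by $\operatorname{vol}(U)=1$. Then, for $f\in C(A\backslash H/B)$ and $z\in N(A)$,

$$
\int_Hf(h)\,h^{-1}jz\,dh=\operatorname{vol}(A)\,j(f_*z). \tag{4}
$$

Indeed, $A\sigma B$ is the disjoint union of the cosets $A\sigma k^{-1}$ for $k\in B/(B\cap\sigma^{-1}A\sigma)$. Each has volume $\operatorname{vol}(A)$, and on it $h^{-1}jz=k\sigma^{-1}jz$.

Let $\mathcal C$ be the space of finitely supported functions $G/K\to\widehat N$. Write $e\otimes[t]$ for the function with value $e$ at $tK$ and $0$ elsewhere. The group $H$ acts on $\mathcal C$ by $h(e\otimes[t])=he\otimes[ht]$.

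An element of $\mathcal C$ is *integral* if it is a finite sum of terms

$$
\operatorname{vol}(W)^{-1}jz\otimes[t],\qquad W\subset V_t,\quad z\in N(W). \tag{5}
$$

Here $V_t=H\cap tLt^{-1}$ depends only on $tK$, and $H$ permutes the terms (5). A *zeta element* [S, Definition 3.1.4] is an integral element with the same image as $jx\otimes\mathfrak H$ in the coinvariants $\mathcal C_H$.

**Theorem 3** ([S, Theorem D]). *A zeta element exists if and only if, for every $g\in\Gamma$, there is $z_g\in N(V_g)$ such that $\mathfrak h_{g,*}x-\operatorname{tr}^{H_g}z_g$ is torsion.*

*Proof.* For $g\in\Gamma$ and $\xi\in\mathcal C$, put

$$
P_g(\xi)=\int_Hh^{-1}\xi(hg)\,dh\in\widehat N .
$$

The integrand is locally constant and compactly supported. By invariance of the measure, $P_g$ factors through $\mathcal C_H$. It kills $e\otimes[t]$ unless $t\in HgK$. By (4),

$$
P_g(jx\otimes\mathfrak H)=j(\mathfrak h_{g,*}x),\qquad
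P_g\big(\operatorname{vol}(W)^{-1}jz\otimes[g]\big)=j(\operatorname{tr}^{H_g}z) \tag{6}
$$

for $W\subset V_g$ and $z\in N(W)$.

Suppose $\zeta$ is a zeta element. Any term (5) with $t\in HgK$ has an $H$-translate with $t=g$. So (6) and transitivity of traces give $P_g(\zeta)\in j(\operatorname{tr}^{H_g}N(V_g))$. Since $P_g(\zeta)=j(\mathfrak h_{g,*}x)$, the required $z_g$ exists.

Conversely, given the $z_g$, put

$$
\zeta=\sum_{g\in\Gamma}\operatorname{vol}(V_g)^{-1}jz_g\otimes[g],\qquad \xi=jx\otimes\mathfrak H-\zeta .
$$

Then $\zeta$ is integral, and (6) gives $P_g(\xi)=0$ for all $g\in\Gamma$. Translating the terms of $\xi$ shows that it has the same class in $\mathcal C_H$ as some sum $\sum_{g\in\Gamma}e_g\otimes[g]$. Averaging over the compact group $H_g$, we may take $e_g$ to be fixed by $H_g$. Then $0=P_g(\xi)=\operatorname{vol}(H_g)e_g$. So $\xi$ vanishes in $\mathcal C_H$, and $\zeta$ is a zeta element. ∎

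**Corollary 4** ([S, Theorem 3.4.2]). *In the setting of §2, suppose that for each $v\in S$ the assumptions of this section hold, $N_v$ is torsion-free, and a zeta element exists for $(x_v,\mathfrak H_v,L_v)$. Then the conclusion of Theorem 1 holds.*

*Proof.* Theorem 3 gives (T). ∎

## 5. The congruence criteria

Let a profinite group $W$ act continuously on the right of a locally compact, totally disconnected Hausdorff space $X$. Let $V\subset W$ be an open normal subgroup. Write $\mathcal S(X)$ for the module of locally constant, compactly supported functions $X\to R$. For $\psi\in\mathcal S(X)^V$ and $p\in X$, put

$$
(\operatorname{tr}\psi)(p)=\sum_{w\in W/V}\psi(pw),\qquad n(p)=[\operatorname{Stab}_W(p)V:V].
$$

**Proposition 5** ([S, Theorem 3.5.6], there for domains). *A function $\phi\in\mathcal S(X)^W$ is the trace of an element of $\mathcal S(X)^V$ if and only if $\phi(p)\in n(p)R$ for all $p\in\operatorname{supp}\phi$.*

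*Proof.* The function $w\mapsto\psi(pw)$ is constant on each right coset of $\operatorname{Stab}_W(p)V$. This proves necessity.

For sufficiency, fix $p\in\operatorname{supp}\phi$. The set $pW\setminus pV$ is a finite union of compact $V$-orbits, so it is closed. Choose a compact open neighbourhood $Z$ of $p$ that misses it. Then $ZV$ is compact, open and $V$-stable, and $ZV\cap pW=pV$. Hence $(\operatorname{tr}\mathbf 1_{ZV})(p)=n(p)$. So some $R$-multiple $\psi_p$ of $\mathbf 1_{ZV}$ satisfies $(\operatorname{tr}\psi_p)(p)=\phi(p)$.

Both $\operatorname{tr}\psi_p$ and $\phi$ are locally constant and $W$-invariant. The subset $E_p\subset\operatorname{supp}\phi$ on which they agree is therefore open, closed and $W$-stable, and it contains $p$. Choose a finite subcover $E_{p_1},\dots,E_{p_r}$ of $\operatorname{supp}\phi$, and put $D_i=E_{p_i}\setminus\bigcup_{k<i}E_{p_k}$. These sets are again open, closed and $W$-stable, so

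$$
\operatorname{tr}\Big(\sum_i\mathbf 1_{D_i}\psi_{p_i}\Big)=\sum_i\mathbf 1_{D_i}\operatorname{tr}\psi_{p_i}=\phi .\qquad ∎
$$

Return to §2, with each $L_v$ normal in $K_v$. Let $H_v$ act continuously on a space $X_v$ as above, and take $N_v(W_v)=\mathcal S(X_v)^{W_v}$. By Proposition 5, condition (T) can be met exactly when

$$
(\mathfrak h_{v,g,*}x_v)(p)\in\big[\operatorname{Stab}_{H_{v,g}}(p)\,V_{v,g}:V_{v,g}\big]\,R\qquad\text{for all }p\in X_v .
$$

Theorem 1, with $\varphi$ the product of functions, now gives **Theorem C** of [S].

If each $X_v$ is a point and $x_v=1$, then $\mathfrak h_{v,g,*}x_v$ is the degree $\sum_{h\in U_v\backslash H_v}\mathfrak h_{v,g}(h)$. The condition says that this degree lies in $[H_{v,g}:V_{v,g}]R$. This gives **Theorem B** of [S].
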